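\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}[equation]{Main Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bad}{bad}
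\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\Ug}{\mathscr{U}}
\newcommand{\KLR}{\mathscr{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\title{Simple modules of cyclotomic quiver Hecke algebras of type A and the Dipper--James--Murphy conjecture for all loadings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\abstractname: We prove the generalised Dipper--James--Murphy conjecture for Uglov multipartitions in every level and for every loading. It follows that every simple module of a cyclotomic quiver Hecke algebra of type A shares an entire weight space with its cell module, over any field, and that the Gram determinant of this weight space is $\pm1$. We also obtain unitriangular monomial bases for the highest weight submodules of all higher level Fock spaces. The proof uses total positivity in loop groups.

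\section{Introduction}

The cyclotomic quiver Hecke algebras $\KLR_n^\Lambda$ were defined by Khovanov and Lauda \cite{KL} and by Rouquier \cite{Rouquier}. In type A, Brundan and Kleshchev \cite{BK1} identified them with the Ariki--Koike algebras. Webster \cite{Webster} and Bowman \cite{Bowman} gave $\KLR_n^\Lambda$ one graded cellular basis for each loading $\theta$. Thus each $\theta$ comes with a dominance order $\trianglelefteq_\theta$ on the set $\Par_n^\ell$ of $\ell$-multipartitions of $n$, with cell modules $S_\theta^\lambda$, and with quotients $D_\theta^\lambda=S_\theta^\lambda/\Rad S_\theta^\lambda$. Bowman \cite{Bowman} and Kerschl \cite{Kerschl} proved that $D_\theta^\lambda\ne0$ exactly when $\lambda$ lies in the set $\Ug_n^\ell(\theta)$ of Uglov multipartitions. This extends Ariki's classification \cite{Ariki2} by Kleshchev multipartitions, which is the case of well-separated $\theta$. Kerschl's main theorem also exhibits an entry $\pm1$ in the Gram matrix of $S_\theta^\lambda$.

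A standard tableau of shape $\lambda$ is a DJM-tableau if no standard tableau of a shape $\mu\vartriangleleft_\theta\lambda$ has the same residue sequence. The existence of such a tableau implies $D_\theta^\lambda\neq0$. The converse was conjectured by Dipper, James and Murphy \cite{DJM} in type B, and Graham and Lehrer \cite{GL} asked about it in higher levels. For Kleshchev multipartitions it was proved by Ariki and Jacon \cite{AJ} for $\ell=2$, by Hu \cite{Hu} for $e=0$, and by Jacon \cite{Jacon2} in general; see also \cite{Kerschl}. For other loadings, Jacon has treated the FLOTW multipartitions \cite{Jacon1} and the case $\ell=2$ \cite{Jacon3}. In \cite[Section 10.1]{Jacon2} he asks whether the result holds for all Uglov multipartitions and notes that his proof does not extend. Kerschl \cite[Section 4.1]{Kerschl} shows by an example with $\ell=3$ that the tableaux in his main theorem need not be DJM-tableaux, and leaves the general case open.

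We answer this question in a stronger form. A height function $\Phi$ assigns to a multipartition the sum of weights attached to its boxes, where the weights strictly decrease from left to right along the diagonals of each residue. Height functions refine $\trianglelefteq_\theta$, and they include the sum of the contents and the lexicographic orders. A $\Phi$-leading tableau of shape $\lambda$ is a way of building $\lambda$ from blocks of $m_1,\dots,m_M$ boxes, of residues $j_1,\dots,j_M$, such that every other way of adding blocks with these sizes and residues ends in a shape of larger height (Definition~\ref{D:leading}). We write $\Std(\lambda,w)$ for the set of standard tableaux of shape $\lambda$ with residue sequence $w$.

\begin{mainthm}
Let $\theta$ be any loading, $\Phi$ any height function and $K$ any field. For $\lambda\in\Par_n^\ell$ the following are equivalent:
\begin{enumerate}
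\item $D_\theta^\lambda\ne0$;
\item $\lambda\in\Ug_n^\ell(\theta)$;
\item there is a DJM-tableau of shape $\lambda$;
\item there is a $\Phi$-leading tableau of shape $\lambda$;
\item for some $w$ the set $\Std(\lambda,w)$ is non-empty and the integer matrix $(\langle c_\fs,c_\ft\rangle)_{\fs,\ft\in\Std(\lambda,w)}$ has determinant $\pm1$.
\end{enumerate}
\end{mainthm}

The equivalence of (a) and (b) is the theorem of Bowman and Kerschl, and we use it. The new assertion is that (b) implies (d), and hence (c) and (e). In particular, a single unit entry of the Gram matrix is replaced by a unimodular block on a whole weight space. For well-separated $\theta$, Kerschl also shows that certain weight spaces of $S_\theta^\lambda$ and $D_\theta^\lambda$ coincide and computes their dimension. With leading tableaux in place of his decomposition paths, this holds for every loading.

\begin{theorem*}
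Let $w=j_1^{m_1}\cdots j_M^{m_M}$ be the residue sequence of a $\Phi$-leading tableau of shape $\lambda$. Over every field,
\[
\dim_tD_\theta^\lambda e(w)=\dim_tS_\theta^\lambda e(w)=\prod_{k=1}^M[m_k]_t^!.
\]
In the Fock space attached to $\theta$ we have
\[
f_{j_M}^{(m_M)}\cdots f_{j_1}^{(m_1)}\emptyset\in\lambda+\sum_{\Phi(\nu)>\Phi(\lambda)}\mathbb N_0[t,t^{-1}]\,\nu .
\]
\end{theorem*}

The condition $\Phi(\nu)>\Phi(\lambda)$ cannot be improved to $\nu\vartriangleright_\theta\lambda$. We give a Kleshchev multipartition of $10$ for which no residue sequence has this property.

Our proof does not build the tableau by removing boxes from $\lambda$, and it gives no explicit rule for it. We take $N$ copies of $\lambda$ and read the corresponding column of the decomposition matrix as an exchangeable probability distribution. As $N\to\infty$ this produces a totally nonnegative periodic matrix whose minor indexed by $\lambda$ is much larger than all minors of smaller or equal height. A factorisation of this matrix into Chevalley generators supplies the residue sequence. The ingredients come from elsewhere. Replicating a crystal vertex is Kashiwara's similarity \cite{Kas3}. The limit is the argument behind de Finetti's theorem \cite{DF}, used in the spirit of Vershik and Kerov \cite{VK}. The factorisation is due to Lam and Pylyavskyy \cite{LP}.

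Section~\ref{S:background} recalls the cell modules and the facts about canonical bases that we need. Section~\ref{S:leading} introduces height functions and leading tableaux. In Section~\ref{S:applications} we state the key theorem, which says that leading tableaux exist, deduce the results above, and give the example. Section~\ref{S:positivity} proves the key theorem.

\section{Cyclotomic quiver Hecke algebras}\label{S:background}

This section fixes notation and collects known results.

\subsection{Multipartitions}

Let $e\ge2$ or $e=0$, and put $I=\ZZ/e\ZZ$. Fix a multicharge $\kappa\in I^\ell$ and let $\Lambda=\sum_l\Lambda_{\kappa_l}$. A \emph{loading} is a tuple $\theta\in\RR^\ell$ with $\theta_l-\theta_{l'}\notin\ZZ$ for $l\ne l'$. The box $\alpha=(r,c,l)$ in row $r$ and column $c$ of component $l$ has \emph{residue} and \emph{position}
\[
\res(\alpha)=\kappa_l+c-r\in I,\qquad x_\alpha=\theta_l+r-c .
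\]
A \emph{diagonal} is the set of all boxes with a given position. The words left and right always refer to positions. We identify a multipartition $\nu=(\nu^{(1)},\dots,\nu^{(\ell)})$ with its set of boxes, and we write $n_{i,x}(\nu)$ for the number of $i$-boxes of $\nu$ with position at most $x$. For $\mu,\lambda\in\Par_n^\ell$ put
\[
\mu\trianglelefteq_\theta\lambda\quad\text{if}\quad n_{i,x}(\mu)\le n_{i,x}(\lambda)\text{ for all }i\in I,\ x\in\RR .
\]
Since $|\mu|=|\lambda|$, this forces $\mu$ and $\lambda$ to have equally many boxes of each residue.

\begin{Remark}
Our positions are those of \cite{Kerschl} divided by $\ell$, without the small tilt that orders the boxes inside a diagonal. This does not change the order on multipartitions. The dominance order, the degrees and the crystal below depend only on the order of the diagonals of each residue. After renumbering the components, that order is the one given by an integral charge, as in \cite{Bowman,Uglov}.
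\end{Remark}

List the addable and removable $i$-boxes of $\lambda$ from left to right. In this \emph{$i$-signature}, repeatedly cancel a removable box that is followed immediately by an addable one. The removable boxes that survive are \emph{normal}. Their number is $\varepsilon_i(\lambda)$, and $\tilde e_i$ removes the leftmost of them. The \emph{Uglov multipartitions} are those that can be reduced to $\emptyset$ by the operators $\tilde e_i$. Those of size $n$ form the set $\Ug_n^\ell(\theta)$.

For $\bi=(i_1,\dots,i_h)\in I^h$ and $\ba\in\mathbb N_0^h$ write $\bi^\ba=i_1^{a_1}\cdots i_h^{a_h}$ for the word in which $i_k$ is repeated $a_k$ times. We call $\bi^\ba$ a \emph{string word} for $\lambda$ if there are $\emptyset=\lambda_0\subset\dots\subset\lambda_h=\lambda$ such that $a_k=\varepsilon_{i_k}(\lambda_k)>0$ and $\lambda_{k-1}$ is obtained from $\lambda_k$ by removing all normal $i_k$-boxes. The Uglov multipartitions form a highest weight crystal, so $\lambda$ is Uglov if and only if it has a string word.

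For a standard tableau $\ft$, consider the box containing $k$ and the shape formed by the entries $1,\dots,k$. Count the addable boxes of this shape that have the same residue as that box and lie to its right, and subtract the number of such removable boxes. The \emph{degree} $\deg\ft$ is the sum of these integers over all $k$. The residues of the boxes containing $1,\dots,n$ form the \emph{residue sequence} $\res(\ft)\in I^n$.

\subsection{Graded cell modules}

The algebra $\KLR_n^\Lambda$ is defined over $\ZZ$ and has idempotents $e(w)$ for $w\in I^n$. We use it only through the following results. Graded dimensions are written $\dim_t$.

\begin{Theorem}[{\cite{Webster}, \cite[Theorem 7.1]{Bowman}}]\label{T:cellular}
The algebra $\KLR_n^\Lambda$ is graded cellular over $\ZZ$ with respect to $(\Par_n^\ell,\trianglelefteq_\theta)$. The cell module $S_\theta^\lambda$ has a basis $\{c_\ft\}$ indexed by the standard tableaux of shape $\lambda$, where $c_\ft$ has degree $\deg\ft$ and $c_\ft e(w)=\delta_{\res(\ft),w}c_\ft$.
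\end{Theorem}

By the theory of graded cellular algebras \cite{GL,HM}, $S_\theta^\lambda$ carries an integral symmetric form $\langle\ ,\ \rangle$ of degree $0$, and distinct weight spaces $S_\theta^\lambda e(w)$ are orthogonal. Over a field $K$, let $\Rad S_\theta^\lambda$ be its radical. The non-zero modules $D_\theta^\lambda=S_\theta^\lambda/\Rad S_\theta^\lambda$ are the self-dual graded simple modules. Every composition factor of $\Rad S_\theta^\lambda$ is a shift of some $D_\theta^\mu$ with $\mu\vartriangleleft_\theta\lambda$.

\begin{Theorem}[{\cite[Theorem B]{Bowman}, \cite[Main Theorem]{Kerschl}}]\label{T:known}
Over any field, $D_\theta^\lambda\ne0$ if and only if $\lambda\in\Ug_n^\ell(\theta)$.
\end{Theorem}

\subsection{Canonical bases}

The Fock space attached to $\theta$ is the $\mathbb Q(t)$-vector space with basis all $\ell$-multipartitions. It is an integrable module for $U_t(\widehat{\mathfrak{sl}}_e)$, or for $U_t(\mathfrak{sl}_\infty)$ if $e=0$. For $w\in I^n$ the Chevalley generators satisfy
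\begin{equation}\label{E:fock}
f_w\emptyset:=f_{w_n}\cdots f_{w_1}\emptyset=\sum_{\nu}\sum_{\ft\in\Std(\nu,w)}t^{\deg\ft}\,\nu=\sum_\nu\dim_t(S_\theta^\nu e(w))\,\nu .
\end{equation}
These vectors span the irreducible module $V(\Lambda)$. Put $[m]_t=(t^m-t^{-m})/(t-t^{-1})$, $[m]_t^!=[1]_t\cdots[m]_t$ and $f_i^{(m)}=f_i^m/[m]_t^!$. Let $V(\Lambda)_{\mathcal A}$ be the span over $\mathcal A=\ZZ[t,t^{-1}]$ of the products of divided powers $f_i^{(m)}$ applied to $\emptyset$.

\begin{Theorem}\label{T:canonical}
\begin{enumerate}
\item \textup{(\cite{Kas1,JMMO,FLOTW,Uglov})} The canonical basis $\{G(\lambda)\}$ of $V(\Lambda)_{\mathcal A}$ is indexed by the Uglov multipartitions, its crystal is the one described above, and $G(\lambda)\in\lambda+\sum_\nu t\ZZ[t]\,\nu$.
\item \textup{(\cite[Section 5.3]{Kas2})} If $\varepsilon_i(\lambda)=a$, then the coefficient of $G(\lambda)$ in $f_i^{(a)}G(\mu)$ is $1$ for $\mu=\tilde e_i^{\,a}\lambda$ and is $0$ otherwise.
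\item \textup{(\cite{Ariki1}, \cite[Theorem 5.14]{BK2})} For $K=\mathbb C$ there is a bijection $D\mapsto G_D$ from the self-dual graded simple modules of the algebras $\KLR_n^\Lambda$ to the canonical basis such that $f_w\emptyset=\sum_D\dim_t(De(w))\,G_D$ for all $w$.
\end{enumerate}
\end{Theorem}

For $\lambda\in\Ug_n^\ell(\theta)$ let $d_{\nu\lambda}(t)$ be the graded multiplicity of $D_\theta^\lambda$ in $S_\theta^\nu$ over $\mathbb C$. Put $d_{\nu\lambda}=d_{\nu\lambda}(1)\in\mathbb N_0$, with $d_{\nu\lambda}=0$ if $|\nu|\ne n$. The next proposition is a standard consequence of the results above. We include the argument in order to match the labels.

\begin{Proposition}\label{P:column}
Let $\lambda\in\Ug_n^\ell(\theta)$.
\begin{enumerate}
\item $G(\lambda)=\sum_\nu d_{\nu\lambda}(t)\,\nu$. Moreover $d_{\lambda\lambda}(t)=1$, and $d_{\nu\lambda}\neq0$ implies $\lambda\trianglelefteq_\theta\nu$.
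\item If real numbers $b_\nu$ satisfy $\sum_\nu b_\nu|\Std(\nu,w)|=0$ for all $w\in I^n$, then $\sum_\nu b_\nu d_{\nu\lambda}=0$.
\item If $\bi^\ba$ is a string word for $\lambda$, then $d_{\nu\lambda}\,a_1!\cdots a_h!\le|\Std(\nu,\bi^\ba)|$ for all $\nu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The second sentence of (a) follows from cellularity. Put $P_\mu=\sum_\nu d_{\nu\mu}(t)\nu$. Taking composition factors in \eqref{E:fock} gives $f_w\emptyset=\sum_\mu\dim_t(D_\theta^\mu e(w))P_\mu$. The $f_w\emptyset$ span $V(\Lambda)$, so by Theorem~\ref{T:canonical}(c) the matrix $(\dim_tD_\theta^\mu e(w))_{\mu,w}$ has linearly independent rows. Comparing the two expansions of $f_w\emptyset$ gives $P_\lambda=G_{D_\theta^\lambda}$. The coefficient of $\lambda$ in this canonical basis element is $1$, so it is $G(\lambda)$ by Theorem~\ref{T:canonical}(a).

Since $G(\lambda)\in V(\Lambda)_{\mathcal A}$, setting $t=1$ shows that $\sum_\nu d_{\nu\lambda}\nu$ is a rational linear combination of the vectors $\sum_\nu|\Std(\nu,w)|\nu$. This proves (b).

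By Theorem~\ref{T:canonical}(b) and induction on $h$, the coefficient of $G(\lambda)$ in $f_{i_h}^{(a_h)}\cdots f_{i_1}^{(a_1)}\emptyset$ is $1$. Hence $\dim D_\theta^\lambda e(\bi^\ba)=a_1!\cdots a_h!$ over $\mathbb C$. Now (c) follows from $d_{\nu\lambda}\dim D_\theta^\lambda e(w)\le\dim S_\theta^\nu e(w)$.
\end{proof}

\section{Leading tableaux}\label{S:leading}

In this section we define the tableaux that take the place of the decomposition tableaux of \cite{Kerschl}.

\subsection{Height functions}

\begin{Definition}
Let $\varphi:I\times\RR\to\RR$ be strictly decreasing in the second variable. The associated \emph{height function} is $\Phi(\nu)=\sum_{\alpha\in\nu}\varphi(\res(\alpha),x_\alpha)$.
\end{Definition}

Suppose that all boxes of $\nu$ lie in a given finite set of diagonals, and let $x_{i,1}<\dots<x_{i,k_i}$ be the positions of the $i$-diagonals in this set. Summation by parts gives
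\begin{equation}\label{E:abel}
\Phi(\nu)=\sum_i\Bigl(\varphi(i,x_{i,k_i})\,n_{i,x_{i,k_i}}(\nu)+\sum_{k<k_i}\bigl(\varphi(i,x_{i,k})-\varphi(i,x_{i,k+1})\bigr)\,n_{i,x_{i,k}}(\nu)\Bigr).
\end{equation}
A multipartition is determined by its number of boxes on each diagonal. So \eqref{E:abel} has the following consequence.

\begin{Lemma}\label{L:monotone}
If $\mu\vartriangleleft_\theta\lambda$, then $\Phi(\mu)<\Phi(\lambda)$.
\end{Lemma}

\begin{Example}
For $\varphi(i,x)=-x$, the height is the sum of the contents $c-r-\theta_l$. For $\varphi(i,x)=-B^{x}$ with $B$ large, we have $\Phi(\mu)<\Phi(\lambda)$ in $\Par_n^\ell$ exactly when $\mu$ has more boxes on the rightmost diagonal where $\mu$ and $\lambda$ differ. Up to conjugating the partitions and reversing the order, this is the lexicographic order used in \cite{Jacon3}. The choice $\varphi(i,x)=B^{-x}$ gives the lexicographic order read from the left.
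\end{Example}

\subsection{Block tableaux}

Let $\bj=(j_1,\dots,j_M)\in I^M$. A \emph{$\bj$-tableau} of shape $\nu$ is a map $T:\nu\to\{1,\dots,M\}$ that weakly increases along rows and columns and satisfies $j_{T(\alpha)}=\res(\alpha)$ for all $\alpha\in\nu$. Adjacent boxes have different residues, so $T$ in fact increases strictly. The \emph{blocks} of $T$ are the sets $T^{-1}(k)$, which may be empty, and its \emph{type} is $\bm=(|T^{-1}(1)|,\dots,|T^{-1}(M)|)$. Let $\Tab(\nu;\bj,\bm)$ be the set of $\bj$-tableaux of shape $\nu$ and type $\bm$.

A standard tableau \emph{refines} $T$ if it numbers the boxes of the first block first, then those of the second block, and so on. Any order inside the blocks is allowed, and each element of $\Std(\nu,\bj^\bm)$ refines exactly one element of $\Tab(\nu;\bj,\bm)$. Thus
\begin{equation}\label{E:count}
|\Std(\nu,\bj^\bm)|=|\Tab(\nu;\bj,\bm)|\,m_1!\cdots m_M! .
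\end{equation}
Let $\ft_T$ be the refinement that numbers each block from left to right, and $\ft_T^\diamond$ the one that numbers each block from right to left.

\begin{Lemma}\label{L:degrees}
There is an integer $d(T)$ with $\sum_{\ft\text{ refines }T}t^{\deg\ft}=t^{d(T)}\prod_k[m_k]_t^!$. The largest degree is attained only by $\ft_T$, and the smallest only by $\ft_T^\diamond$.
\end{Lemma}

\begin{proof}
Adding an $i$-box changes the $i$-signature only by turning that box from addable into removable. So $\deg\ft$ is a constant plus one term for each pair of boxes in a common block. This term is $+1$ if the left box has the smaller entry, and $-1$ otherwise. The lemma follows from the generating function for inversions in the symmetric groups.
\end{proof}

\begin{Definition}\label{D:leading}
A tableau $T\in\Tab(\lambda;\bj,\bm)$ is \emph{$\Phi$-leading} if
\[
\Tab(\lambda;\bj,\bm)=\{T\}\quad\text{and}\quad\Tab(\nu;\bj,\bm)=\emptyset\text{ for all }\nu\ne\lambda\text{ with }\Phi(\nu)\le\Phi(\lambda).
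\]
Its \emph{residue sequence} is $\bj^\bm$.
\end{Definition}

\section{Classification and Applications}\label{S:applications}

The results announced in the introduction all follow from the next theorem, whose proof occupies Section~\ref{S:positivity}.

\begin{Theorem}\label{T:key}
Let $\theta$ be a loading and $\Phi$ a height function. For every $\lambda\in\Ug_n^\ell(\theta)$ there is a $\Phi$-leading tableau of shape $\lambda$.
\end{Theorem}

\subsection{Classification and the DJM conjecture}

\begin{Definition}
A standard tableau $\ft$ of shape $\lambda$ is a \emph{DJM-tableau} if $\Std(\mu,\res(\ft))=\emptyset$ for all $\mu\vartriangleleft_\theta\lambda$.
\end{Definition}

\begin{Lemma}\label{L:DJM}
Let $w$ be the residue sequence of a DJM-tableau of shape $\lambda$. Then $S_\theta^\lambda e(w)\cong D_\theta^\lambda e(w)$ over every field, and the integer matrix $(\langle c_\fs,c_\ft\rangle)_{\fs,\ft\in\Std(\lambda,w)}$ has determinant $\pm1$.
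\end{Lemma}

\begin{proof}
Over any field, each composition factor of $\Rad S_\theta^\lambda$ is, up to shift, a quotient of some $S_\theta^\mu$ with $\mu\vartriangleleft_\theta\lambda$. These modules are killed by $e(w)$, so $(\Rad S_\theta^\lambda)e(w)=0$. As the weight spaces are orthogonal, the form on $S_\theta^\lambda e(w)$ is non-degenerate. Its Gram determinant is therefore an integer that is divisible by no prime.
\end{proof}

\begin{MainTheorem}\label{T:main}
Let $\theta$ be any loading, $\Phi$ any height function and $K$ any field. For $\lambda\in\Par_n^\ell$ the following are equivalent:
\begin{enumerate}
\item $D_\theta^\lambda\ne0$;
\item $\lambda\in\Ug_n^\ell(\theta)$;
\item there is a DJM-tableau of shape $\lambda$;
\item there is a $\Phi$-leading tableau of shape $\lambda$;
\item for some $w$ the set $\Std(\lambda,w)$ is non-empty and the integer matrix $(\langle c_\fs,c_\ft\rangle)_{\fs,\ft\in\Std(\lambda,w)}$ has determinant $\pm1$.
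\end{enumerate}
\end{MainTheorem}

\begin{proof}
Theorem~\ref{T:known} shows that (a) implies (b), and Theorem~\ref{T:key} that (b) implies (d). If $T$ is $\Phi$-leading, then $\ft_T$ is a DJM-tableau by Lemma~\ref{L:monotone} and \eqref{E:count}. So (d) implies (c). Lemma~\ref{L:DJM} shows that (c) implies (e). Finally, under (e) the form on $S_\theta^\lambda$ is non-zero over $K$, which is (a).
\end{proof}

\subsection{Graded dimensions and monomial bases}

\begin{Theorem}\label{T:dimension}
Let $T\in\Tab(\lambda;\bj,\bm)$ be $\Phi$-leading and put $w=\bj^\bm$. Over every field,
\[
\dim_tD_\theta^\lambda e(w)=\dim_tS_\theta^\lambda e(w)=\prod_{k=1}^M[m_k]_t^!,\qquad \langle c_{\ft_T},c_{\ft_T^\diamond}\rangle=\pm1 .
\]
Moreover,
\[
A(\lambda):=f_{j_M}^{(m_M)}\cdots f_{j_1}^{(m_1)}\emptyset\in\lambda+\sum_{\Phi(\nu)>\Phi(\lambda)}\mathbb N_0[t,t^{-1}]\,\nu .
\]
\end{Theorem}

\begin{proof}
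By Lemmas~\ref{L:degrees} and~\ref{L:DJM}, both graded dimensions equal $t^{d(T)}\prod_k[m_k]_t^!$. The form on $S_\theta^\lambda e(w)$ is non-degenerate of degree $0$. So this Laurent polynomial is invariant under $t\mapsto t^{-1}$, and $d(T)=0$. For degree reasons, $\langle c_{\ft_T},c_{\ft_T^\diamond}\rangle$ is then the only non-zero entry in its row of the Gram matrix. Hence it divides the determinant $\pm1$.

By \eqref{E:fock} and Lemma~\ref{L:degrees}, the coefficient of $\nu$ in $A(\lambda)$ is $\sum_{T'\in\Tab(\nu;\bj,\bm)}t^{d(T')}$. This gives the last claim.
\end{proof}

\begin{Corollary}
Choose a $\Phi$-leading tableau for each Uglov multipartition. Then the monomial vectors $A(\lambda)$ form an $\mathcal A$-basis of $V(\Lambda)_{\mathcal A}$, and
$A(\lambda)\in G(\lambda)+\sum_{\Phi(\mu)>\Phi(\lambda)}\mathcal A\,G(\mu)$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{P:column}(a) and Lemma~\ref{L:monotone}, $G(\mu)$ is $\mu$ plus terms of larger height. Compare this with Theorem~\ref{T:dimension}.
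\end{proof}

A bar-invariant basis of this kind is the input of the algorithm of Lascoux, Leclerc and Thibon \cite{LLT}. So that algorithm applies to every loading, once leading tableaux have been found by a finite search. For Kleshchev multipartitions see \cite{Jacon2}, and see \cite{Fayers} for a different algorithm in higher levels.

\subsection{The dominance order}

One might hope for a residue sequence all of whose shapes dominate $\lambda$. This fails, even when $\theta$ is well-separated.

\begin{Proposition}
Let $e=0$ and $\kappa=(0,0,1,1,0,0,-1,1)$, suppose that $\theta_{l+1}-\theta_l>10$ for all $l$, and let
\[
\lambda=\bigl(\emptyset,(1),\emptyset,(1^2),(1),(2),(2),(1^2)\bigr).
\]
Then $\lambda\in\Ug_{10}^8(\theta)$. For every $w$ with $\Std(\lambda,w)\ne\emptyset$ there is a $\nu$ with $\Std(\nu,w)\ne\emptyset$ that does not dominate $\lambda$.
\end{Proposition}

\begin{proof}
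Write $A$ for an addable and $R$ for a removable box. We remove all normal boxes of residues $0,1,-1,0$ in turn. The signatures met are $AR^5$, $AR^3$, $AR$ and $A^3R$, and we end at $\emptyset$. So $\lambda$ is Uglov.

The last $1$, $2$, $4$ and $6$ components of $\lambda$ contain $2$, $4$, $7$ and $9$ boxes. A multipartition that dominates $\lambda$ cannot exceed any of these numbers. Let the letter $0$ occur in $w$ at the places $a_1<\dots<a_6$, the letter $1$ at $b_1<b_2<b_3$, and the letter $-1$ at $c$. Component $6$ of $\lambda$ gives $a_1<b_3$, and component $7$ gives $c<a_6$. Components $4$ and $8$ give $b_1<a_5$ and $b_2<a_6$.

At least one of the four conditions in the table below holds. In each case the table gives a standard tableau with residue sequence $w$. Its components $3$, $4$ and $8$ are single columns, and the others are single rows.
\[
\begin{array}{l|cccccccc}
&1&2&3&4&5&6&7&8\\\hline
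c<a_1&a_2&a_3&\emptyset&b_2&a_4&a_5&c\,a_1b_3&b_1a_6\\
b_1<a_1<c&a_2&a_3&b_3&b_2a_6&a_4&a_5&\emptyset&b_1a_1c\\
a_1<\min(b_1,c),\ a_2<b_3&a_3&a_4&\emptyset&\emptyset&a_2b_3&a_1b_2&c\,a_6&b_1a_5\\
b_3<a_2&\emptyset&\emptyset&b_1a_2&b_2a_3&a_1&a_5&c\,a_6&b_3a_4
\end{array}
\]
These four shapes have, respectively, $5$ boxes in the last two components, $3$ in the last one, $8$ in the last four, and $10$ in the last six.
\end{proof}

\section{Total positivity}\label{S:positivity}

This section proves Theorem~\ref{T:key}. The case $n=0$ is trivial, so let $n\ge1$.

We may also assume $e\ge2$. Indeed, suppose $e=0$. The boxes and the addable boxes of all multipartitions of size at most $n$ have their residues in a finite interval of $\ZZ$. For large $e'$, reduction modulo $e'$ is injective on this interval. It then changes neither the signatures, nor the heights, nor the block tableaux of these multipartitions.

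\subsection{Minors}

By a \emph{periodic matrix} we mean an upper unitriangular real matrix $u=(u_{ab})_{a,b\in\ZZ}$ with $u_{a+e,b+e}=u_{ab}$. For $i\in I$ and $z\in\RR$, let $E_i(z)$ be the periodic matrix whose only off-diagonal entries are $z$ in the places $(b,b+1)$ with $b\equiv i$. Then $E_i(z)^{-1}=E_i(-z)$. Let $U$ be the group generated by these matrices.

The \emph{folding} of $u$ is the $e\times e$ matrix
\[
\bar u=\Bigl(\sum_{s\ge0}u_{a,b+se}\,\zeta^s\Bigr)_{0\le a,b<e}
\]
over $\RR[[\zeta]]$. Folding is multiplicative and sends $E_i(z)$ to an elementary matrix. So $\det\bar u=1$ for $u\in U$.

For $k\in\ZZ$ and a partition $\rho$ with at most $s$ parts put
\[
\Delta_{k,\rho}(u)=\det\bigl(u_{k+1-r,\;k+1-r'+\rho_{r'}}\bigr)_{1\le r,r'\le s}.
\]
This is independent of $s$ and depends on $k$ only modulo $e$. We have $\Delta_{k,\emptyset}=1$ and $u_{ab}=\Delta_{a,(b-a)}(u)$ for $a\le b$. For a multipartition $\nu$ put $\Delta_\nu=\prod_l\Delta_{\kappa_l,\nu^{(l)}}$.

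\begin{Lemma}\label{L:minors}
If $u=E_{j_1}(z_1)\cdots E_{j_M}(z_M)$, then $\Delta_\nu(u)=\sum_Tz^T$, where $T$ runs over the $\bj$-tableaux of shape $\nu$ and $z^T=\prod_{\alpha\in\nu}z_{T(\alpha)}$.
\end{Lemma}

\begin{proof}
It suffices to treat one component. Encode $\rho$ by the set $\{k+1-r+\rho_r\mid r\le s\}$. Adding the box $(r,c)$ replaces the element $b=k+c-r$ by $b+1$. The matrix $E_j(z)$ is block diagonal with blocks of size at most two. So its minor with rows given by $\sigma$ and columns given by $\rho$ is $z^{|\rho|-|\sigma|}$ if $\rho$ is obtained from $\sigma$ by adding boxes of residue $j$, and is $0$ otherwise. Now apply the Cauchy--Binet formula.
\end{proof}

\begin{Corollary}\label{C:relations}
Let $\lambda$ be an Uglov multipartition. If a finite sum $\sum_\nu b_\nu\Delta_\nu$ vanishes on $U$, then $\sum_\nu b_\nu d_{\nu\lambda}=0$.
\end{Corollary}

\begin{proof}
Take $\bj=w\in I^n$ in Lemma~\ref{L:minors}, where $n=|\lambda|$. The coefficient of $z_1\cdots z_n$ gives $\sum_\nu b_\nu|\Std(\nu,w)|=0$. Apply Proposition~\ref{P:column}(b).
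\end{proof}

\subsection{Factorisation}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative. We use two classical facts about finite matrices.
\begin{itemize}
\item \emph{Cryer's criterion} (\cite{Cryer}, \cite[Theorem 2.1]{Ando}, \cite[Lemma 2.3]{LP}). A matrix of full row rank is totally nonnegative if all its minors in consecutive rows are nonnegative.
\item \emph{Whitney's reduction} (\cite{Whitney}). Suppose that the first row of a totally nonnegative matrix has its last non-zero entry in column $b+1$ and a non-zero entry in column $b$. If we clear the former by subtracting a multiple of column $b$ from column $b+1$, the matrix stays totally nonnegative.
\end{itemize}
In a totally nonnegative upper unitriangular matrix $v$ we have
\begin{equation}\label{E:interval}
a\le b\ \text{ and }\ v_{a,b+1}>0\quad\Longrightarrow\quad v_{ab}>0 .
\end{equation}
For $a<b$ this follows from the minor $v_{ab}v_{b,b+1}-v_{a,b+1}\ge0$.

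\begin{Lemma}\label{L:whitney}
Let $v$ be a totally nonnegative upper unitriangular matrix indexed by an interval of $\ZZ$, and let $v_{ab}>0$. Suppose that $v_{a'b'}=0$ whenever $a'<a$ and $b'\ge b$, and whenever $a'=a$ and $b'\ge b+2$. Then subtracting $v_{a,b+1}/v_{ab}$ times column $b$ from column $b+1$ gives a totally nonnegative matrix.
\end{Lemma}

\begin{proof}
We may assume that the interval is finite, and we use induction on the number of rows above row $a$. If there are none, this is Whitney's reduction. Otherwise the first row vanishes in the columns $b'\geq b$. By \eqref{E:interval}, repeated Whitney reduction clears its off-diagonal entries using only columns with index less than $b$. This gives $v=(1\oplus v')Y$, where $v'$ is totally nonnegative and $Y$ is a product of totally nonnegative elementary matrices involving only indices less than $b$. The matrix $v'$ satisfies the hypothesis, and $Y$ commutes with the operation on columns $b$ and $b+1$. The claim follows by induction.
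\end{proof}

The next result is a case of \cite[Theorem 2.6]{LP}. We follow the proof given there, because we need a bound on the number of factors.

\begin{Proposition}\label{P:factor}
Let $v$ be a periodic matrix such that $v_{ab}=0$ for $b-a>h$, $\det\bar v=1$, and $\Delta_{k,\rho}(v)\ge0$ for all $k$ and $\rho$. Then $v=E_{j_1}(z_1)\cdots E_{j_M}(z_M)$ with $M\le eh$ and all $z_k>0$.
\end{Proposition}

\begin{proof}
Every non-zero minor of $v$ in consecutive rows is some $\Delta_{k,\rho}(v)$. Applying Cryer's criterion to the principal submatrices on finite intervals shows that $v$ is totally nonnegative.

Let $\tp(b)$ be the least $a$ with $v_{ab}\ne0$. Then $\tp(b+e)=\tp(b)+e$, and $\tp$ is weakly increasing by \eqref{E:interval}. Put $H=\sum_{b=1}^e(b-\tp(b))$, so $0\le H\le eh$. We show by induction on $H$ that at most $H$ factors are needed.

If $\tp$ is strictly increasing, then $\tp(b)=b-d$ for some constant $d\geq0$. The coefficient of $\zeta^d$ in $\det\bar v$ is then $\pm\prod_{a=0}^{e-1}v_{a,a+d}\ne0$. Hence $d=0$ and $v=1$.

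Otherwise there is a $b$ with $a:=\tp(b)=\tp(b+1)<\tp(b+2)$. Put $z=v_{a,b+1}/v_{ab}>0$ and $v'=vE_b(-z)$. Thus $v'$ arises by subtracting $z$ times column $b+se$ from column $b+se+1$, for all $s\in\ZZ$. Each of these operations satisfies the hypothesis of Lemma~\ref{L:whitney}, and since $e\ge2$ it still does so after any of the others has been performed. A minor of $v'$ involves only finitely many of the operations, so $v'$ is totally nonnegative. Also $\det\bar v'=1$, and $H$ is smaller for $v'$ than for $v$. Since $v=v'E_b(z)$, we are done.
\end{proof}

\subsection{A positive homomorphism}

Fix $\lambda\in\Ug_n^\ell(\theta)$, a string word $\bi^\ba=i_1^{a_1}\cdots i_h^{a_h}$ for $\lambda$, and a height function $\Phi$ given by $\varphi$. Let $\Omega$ be the finite set of partitions that fit into an $h\times h$ square.

We first add $e$ components. Put $L=\ell+e$ and let $\kappa_{\ell+1},\dots,\kappa_L$ run through $I$. Extend $\theta$ to a loading in which $\theta_{\ell+1},\dots,\theta_L$ are smaller than the positions of all boxes of $\lambda$. We regard $\ell$-multipartitions as $L$-multipartitions with empty new components. For subdiagrams of $\lambda$, the new components only contribute addable boxes to the left of all removable boxes. So $\bi^\ba$ remains a string word for $\lambda$.

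Next we replicate. For $N\ge1$ consider arrays $\bnu=(\nu_{l,j})$ of partitions, where $1\le l\le L$ and $1\le j\le N$. We view them as multipartitions of level $LN$, where the component $(l,j)$ has charge $\kappa_l$ and loading $\theta_l+j\eta$. Here $\eta>0$ is chosen so that $N\eta$ is less than the distance between any two distinct points of $\bigcup_l(\theta_l+\ZZ)$. Let $\lambda^{[N]}$ be the array whose $(l,j)$ entry is $\lambda^{(l)}$.

The signatures of $\lambda^{[N]}$ arise from those of $\lambda$ by repeating every letter $N$ times. So its normal boxes are exactly the copies of the normal boxes of $\lambda$. By induction along the string word, $\lambda^{[N]}$ is Uglov and has the string word $\bi^{N\ba}$. Put
\[
d_N(\bnu)=d_{\bnu,\lambda^{[N]}},\qquad \bad(\bnu)=|\{(l,j)\mid\nu_{l,j}\ne\lambda^{(l)}\}| .
\]
Heights of arrays are always computed with the unperturbed positions:
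\[
\Phi(\bnu)=\sum_{l,j}\Phi_l(\nu_{l,j}),\qquad \Phi_l(\rho)=\sum_{(r,c)\in\rho}\varphi(\kappa_l+c-r,\ \theta_l+r-c).
\]

\begin{Lemma}\label{L:arrays}
There are constants $C\ge1$ and $\gamma>0$, independent of $N$, with the following properties.
\begin{enumerate}
\item We have $d_N\geq0$, $d_N(\lambda^{[N]})=1$ and $\sum_{\bnu}d_N(\bnu)\le C^N$. If $d_N(\bnu)\ne0$, then all $\nu_{l,j}$ lie in $\Omega$.
\item If $d_N(\bnu)\ne0$, then $\Phi(\bnu)-N\Phi(\lambda)\ge\gamma\bad(\bnu)$.
\item If a finite sum $\sum_{\bnu}b_{\bnu}\Delta_{\bnu}$ vanishes on $U$, then $\sum_{\bnu}b_{\bnu}d_N(\bnu)=0$. In particular, for each $l$, the function $d_N$ is invariant under permutations of $\nu_{l,1},\dots,\nu_{l,N}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $u=E_{i_1}(1)\cdots E_{i_h}(1)$. By Proposition~\ref{P:column}(c), \eqref{E:count} and Lemma~\ref{L:minors},
\[
d_N(\bnu)\le|\Tab(\bnu;\bi,N\ba)|\le\Delta_{\bnu}(u)=\prod_{l,j}\Delta_{\kappa_l,\nu_{l,j}}(u).
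\]
The entries of an $\bi$-tableau increase strictly and are at most $h$. So the right hand side vanishes unless all $\nu_{l,j}\in\Omega$, and we can take $C=\prod_l\sum_{\rho\in\Omega}\Delta_{\kappa_l,\rho}(u)$. The remaining claims are in Proposition~\ref{P:column}(a).

(b) For $b\in\ZZ$ let $F_b(\rho)$ be the number of boxes $(r,c)\in\rho$ with $c-r=b$, and put
\[
g_{l,b}=\sum_{j=1}^N\bigl(F_b(\nu_{l,j})-F_b(\lambda^{(l)})\bigr).
\]
The pairs $(l,b)$ are the diagonals in level $L$. By (a), only those with $|b|<h$ matter. Let $x_{i,1}<\dots<x_{i,k_i}$ be the positions of those of residue $i$, and let $s_{i,k}$ be the sum of the $g_{l,b}$ over the first $k$ of them.

By Proposition~\ref{P:column}(a), $\bnu$ dominates $\lambda^{[N]}$. Counting $i$-boxes up to the position $x_{i,k}+N\eta$ gives $s_{i,k}\ge0$ and $s_{i,k_i}=0$. Choose $\gamma>0$ such that $4\gamma$ is at most each of the finitely many differences $\varphi(i,x_{i,k})-\varphi(i,x_{i,k+1})$. Each $g_{l,b}$ is a difference $s_{i,k}-s_{i,k-1}$, where $s_{i,0}=0$. So \eqref{E:abel} gives
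\[
\Phi(\bnu)-N\Phi(\lambda)\ge4\gamma\sum_{i,k}s_{i,k}\ge2\gamma\sum_{l,b}|g_{l,b}| .
\]
Let $\beta_b(\rho)\in\{0,1\}$ record whether $b$ belongs to the set $\{\rho_r-r+1\mid r\ge1\}$. These numbers determine $\rho$, and $\beta_b(\rho)-\beta_b(\emptyset)=F_{b-1}(\rho)-F_b(\rho)$. Hence
\[
\sum_{j=1}^N\bigl(\beta_b(\nu_{l,j})-\beta_b(\lambda^{(l)})\bigr)=g_{l,b-1}-g_{l,b}.
\]
For fixed $l$ and $b$, the non-zero terms on the left are either all $+1$ or all $-1$, because $\beta_b(\lambda^{(l)})\in\{0,1\}$. So $|g_{l,b-1}-g_{l,b}|$ is the number of $j$ with $\beta_b(\nu_{l,j})\ne\beta_b(\lambda^{(l)})$. Summing over $l$ and $b$ gives $\bad(\bnu)\le2\sum_{l,b}|g_{l,b}|$, which proves (b).

(c) This is Corollary~\ref{C:relations} in level $LN$. The permutations in question do not change $\Delta_{\bnu}$.
\end{proof}

Let $\mathcal O$ be the $\RR$-algebra of functions on $U$ generated by the $\Delta_{k,\rho}$. The following proposition is the heart of the proof.

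\begin{Proposition}\label{P:character}
For every $0<\delta<\frac12$ there is a unital $\RR$-algebra homomorphism $\chi:\mathcal O\to\RR$ such that
\begin{enumerate}
\item $\chi(\Delta_{k,\rho})\ge0$ for all $k$ and $\rho$, with equality if $\rho\notin\Omega$;
\item $\chi(\Delta_\lambda)>0$, and $\chi(\Delta_\nu)\le2\delta\,\chi(\Delta_\lambda)$ for all $\nu\ne\lambda$ with $\Phi(\nu)\le\Phi(\lambda)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: concentration.} Fix $0<y<1$ with $Cy^{\gamma\delta}<1$. Define a probability measure on arrays by
\[
\mathbb P_N(\bnu)=Z_N^{-1}\,d_N(\bnu)\,y^{\Phi(\bnu)-N\Phi(\lambda)},
\]
where $Z_N$ is the normalising constant. The term $\bnu=\lambda^{[N]}$ shows that $Z_N\ge1$. By Lemma~\ref{L:arrays}(a) and (b),
\[
\mathbb P_N(\bad(\bnu)\ge\delta N)\le(Cy^{\gamma\delta})^N\longrightarrow0 .
\]
Let $q_l(\rho)=\frac1N|\{j\mid\nu_{l,j}=\rho\}|$. Then $q=(q_1,\dots,q_L)$ is a random point of the compact space $Q$ of $L$-tuples of probability vectors on $\Omega$. Along a subsequence, the law of $q$ converges weakly to a probability measure $\pi$ on $Q$. By the last estimate, $\pi$ is supported on the closed set where
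\begin{equation}\label{E:concentrated}
q_l(\lambda^{(l)})\ge1-\delta\quad\text{for }1\le l\le L .
\end{equation}
For $q\in Q$ put $p_l(\rho)=y^{-\Phi_l(\rho)}q_l(\rho)$ if $\rho\in\Omega$, and $p_l(\rho)=0$ otherwise.

\emph{Step 2: relations.} Take variables $X_{l,\rho}$, for $1\le l\le L$ and all partitions $\rho$. By a \emph{relation} we mean a real polynomial $R$ that is homogeneous in the variables $X_{l,\bullet}$ for each $l$ and that vanishes on $U$ under $X_{l,\rho}\mapsto\Delta_{\kappa_l,\rho}$. Write $R(p)$ for its value at $X_{l,\rho}=p_l(\rho)$. We claim that
\begin{equation}\label{E:mean}
\int_QR(p)\,d\pi=0\quad\text{for every relation }R.
\end{equation}
Let $n_l$ be the degree of $R$ in $X_{l,\bullet}$. Write $R=\sum_{\brho}R_{\brho}\prod_l\prod_{j\le n_l}X_{l,\rho_{l,j}}$, a finite sum over partial arrays $\brho=(\rho_{l,j})_{j\le n_l}$.

The product $\prod_l\prod_{j\le n_l}q_l(\rho_{l,j})$ is the probability of seeing $\brho$ when, for each $l$, we draw $n_l$ entries from $\nu_{l,1},\dots,\nu_{l,N}$ uniformly with replacement. With probability $1-O(1/N)$ no entry is drawn twice. By Lemma~\ref{L:arrays}(c), $\mathbb P_N$ is invariant under permutations of these entries. Therefore
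\[
\mathbb E_N\Bigl[\prod_l\prod_{j\le n_l}q_l(\rho_{l,j})\Bigr]=\mathbb P_N\bigl(\nu_{l,j}=\rho_{l,j}\text{ for all }l\text{ and }j\le n_l\bigr)+O(1/N).
\]
Multiply by $R_{\brho}\,y^{-\Phi(\brho)}$ and sum over $\brho$. If $\bsig$ runs over the choices for the remaining entries of the array, we obtain
\[
\mathbb E_N[R(p)]=Z_N^{-1}\sum_{\bsig}y^{\Phi(\bsig)-N\Phi(\lambda)}\sum_{\brho}R_{\brho}\,d_N(\brho,\bsig)+O(1/N).
\]
For each $\bsig$, the function $\sum_{\brho}R_{\brho}\Delta_{(\brho,\bsig)}$ is $\Delta_{\bsig}$ times the image of $R$, so it vanishes on $U$. Hence every inner sum is zero by Lemma~\ref{L:arrays}(c). Letting $N\to\infty$ along the subsequence proves \eqref{E:mean}.

If $R$ is a relation, then so is $R^2$. Applying \eqref{E:mean} to $R^2$ shows that the continuous function $R(p)$ vanishes on the support of $\pi$. Fix a point $q$ of this support. Then $q$ satisfies \eqref{E:concentrated}, and the corresponding $p$ satisfies every relation.

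\emph{Step 3: the homomorphism.} For $l>\ell$ we have $\lambda^{(l)}=\emptyset$, so $p_l(\emptyset)>0$ by \eqref{E:concentrated}. For $l\le\ell$ choose $l'>\ell$ with $\kappa_{l'}=\kappa_l$. The relation
\[
X_{l,\lambda^{(l)}}X_{l',\emptyset}-X_{l,\emptyset}X_{l',\lambda^{(l)}}
\]
and \eqref{E:concentrated} show that $p_l(\emptyset)>0$ in this case too.

The functions $\Delta_{\kappa_l,\rho}$ with $l\le L$ generate $\mathcal O$. Since $\Delta_{\kappa_l,\emptyset}=1$, any polynomial identity between them can be homogenised to a relation by using the variables $X_{l,\emptyset}$. So
\[
\chi(\Delta_{\kappa_l,\rho})=p_l(\rho)/p_l(\emptyset)
\]
defines a homomorphism $\mathcal O\to\RR$. It satisfies (a), and $\chi(\Delta_\lambda)>0$.

Finally let $\nu\ne\lambda$ and $\Phi(\nu)\le\Phi(\lambda)$. Putting $q_l(\rho)=0$ for $\rho\notin\Omega$, we have
\[
\frac{\chi(\Delta_\nu)}{\chi(\Delta_\lambda)}=y^{\Phi(\lambda)-\Phi(\nu)}\prod_l\frac{q_l(\nu^{(l)})}{q_l(\lambda^{(l)})}.
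\]
The power of $y$ is at most $1$. The $l$-th quotient is $1$ if $\nu^{(l)}=\lambda^{(l)}$. Otherwise it is at most $\delta/(1-\delta)\le2\delta<1$, by \eqref{E:concentrated}. The second case occurs at least once, which proves (b).
\end{proof}

\subsection{Constructing leading tableaux}

\begin{proof}[Proof of Theorem~\ref{T:key}]
Keep the notation above. Choose $\delta$ with $0<2\delta<(eh)^{-n}$, and take $\chi$ as in Proposition~\ref{P:character}. Define a periodic matrix $v$ by $v_{ab}=\chi(\Delta_{a,(b-a)})$ for $a\le b$. Then $v_{ab}=0$ for $b-a>h$.

Each minor $\Delta_{k,\rho}(u)$, and each coefficient of $\det\bar u$, is a polynomial in finitely many entries of $u$. As $\chi$ is a homomorphism, it follows that
\[
\Delta_{k,\rho}(v)=\chi(\Delta_{k,\rho})\ge0\quad\text{and}\quad\det\bar v=1 .
\]
By Proposition~\ref{P:factor}, $v=E_{j_1}(z_1)\cdots E_{j_M}(z_M)$ with $M\le eh$ and all $z_k>0$.

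Since $\Delta_\lambda(v)>0$, Lemma~\ref{L:minors} shows that there are $\bj$-tableaux of shape $\lambda$. There are at most $M^n\le(eh)^n$ of them. Among those for which $z^T$ is largest, choose $T$ with the least sum of entries, and let $\bm$ be its type. We show that $T$ is $\Phi$-leading.

Let $\nu\ne\lambda$ with $\Phi(\nu)\le\Phi(\lambda)$. Then
\[
z^T\ge(eh)^{-n}\Delta_\lambda(v)>2\delta\,\Delta_\lambda(v)\ge\Delta_\nu(v).
\]
An element of $\Tab(\nu;\bj,\bm)$ would contribute $z^T$ to $\Delta_\nu(v)$, which is a sum of positive terms. Hence $\Tab(\nu;\bj,\bm)=\emptyset$.

Now let $T'\in\Tab(\lambda;\bj,\bm)$. The entrywise minimum $T\wedge T'$ and the entrywise maximum $T\vee T'$ are $\bj$-tableaux of shape $\lambda$, and
\[
z^{T\wedge T'}z^{T\vee T'}=z^Tz^{T'}=(z^T)^2 .
\]
Since $z^T$ is maximal, $z^{T\wedge T'}=z^T$. The minimality of the sum of entries gives $T\wedge T'=T$, so $T\le T'$ entrywise. But $T$ and $T'$ have the same type, and hence the same sum of entries. Therefore $T'=T$.
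\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{thebibliography}{99}
\small
\bibitem{Ando} T.~Ando, Totally positive matrices, \emph{Linear Algebra Appl.} 90 (1987), 165--219.
\bibitem{Ariki1} S.~Ariki, On the decomposition numbers of the Hecke algebra of $G(m,1,n)$, \emph{J. Math. Kyoto Univ.} 36 (1996), 789--808.
\bibitem{Ariki2} S.~Ariki, On the classification of simple modules for cyclotomic Hecke algebras of type $G(m,1,n)$ and Kleshchev multipartitions, \emph{Osaka J. Math.} 38 (2001), 827--837.
\bibitem{AJ} S.~Ariki and N.~Jacon, Dipper--James--Murphy's conjecture for Hecke algebras of type B, arXiv:math/0703447.
\bibitem{Bowman} C.~Bowman, The many integral graded cellular bases of Hecke algebras of complex reflection groups, \emph{Amer. J. Math.} 144 (2022), 437--504.
\bibitem{BK1} J.~Brundan and A.~Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, \emph{Invent. Math.} 178 (2009), 451--484.
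\bibitem{BK2} J.~Brundan and A.~Kleshchev, Graded decomposition numbers for cyclotomic Hecke algebras, \emph{Adv. Math.} 222 (2009), 1883--1942.
\bibitem{Cryer} C.~W.~Cryer, Some properties of totally positive matrices, \emph{Linear Algebra Appl.} 15 (1976), 1--25.
\bibitem{DF} P.~Diaconis and D.~Freedman, Finite exchangeable sequences, \emph{Ann. Probab.} 8 (1980), 745--764.
\bibitem{DJM} R.~Dipper, G.~James and E.~Murphy, Hecke algebras of type $B_n$ at roots of unity, \emph{Proc. London Math. Soc.} 70 (1995), 505--528.
\bibitem{Fayers} M.~Fayers, An LLT-type algorithm for computing higher-level canonical bases, \emph{J. Pure Appl. Algebra} 214 (2010), 2186--2198.
\bibitem{FLOTW} O.~Foda, B.~Leclerc, M.~Okado, J.-Y.~Thibon and T.~Welsh, Branching functions of $A_{n-1}^{(1)}$ and Jantzen--Seitz problem for Ariki--Koike algebras, \emph{Adv. Math.} 141 (1999), 322--365.
\bibitem{GL} J.~Graham and G.~Lehrer, Cellular algebras, \emph{Invent. Math.} 123 (1996), 1--34.
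\bibitem{Hu} J.~Hu, On a generalisation of the Dipper--James--Murphy conjecture, \emph{J. Combin. Theory Ser. A} 118 (2011), 78--93.
\bibitem{HM} J.~Hu and A.~Mathas, Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type A, \emph{Adv. Math.} 225 (2010), 598--642.
\bibitem{Jacon1} N.~Jacon, On the parametrization of the simple modules for Ariki--Koike algebras at roots of unity, \emph{J. Math. Kyoto Univ.} 44 (2004), 729--767.
\bibitem{Jacon2} N.~Jacon, Kleshchev multipartitions and extended Young diagrams, \emph{Adv. Math.} 339 (2018), 367--403.
\bibitem{Jacon3} N.~Jacon, Uglov bipartitions and extended Young diagrams, arXiv:1903.01109.
\bibitem{JMMO} M.~Jimbo, K.~Misra, T.~Miwa and M.~Okado, Combinatorics of representations of $U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$, \emph{Comm. Math. Phys.} 136 (1991), 543--566.
\bibitem{Kas1} M.~Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, \emph{Duke Math. J.} 63 (1991), 465--516.
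\bibitem{Kas2} M.~Kashiwara, Global crystal bases of quantum groups, \emph{Duke Math. J.} 69 (1993), 455--485.
\bibitem{Kas3} M.~Kashiwara, Similarity of crystal bases, \emph{Contemp. Math.} 194 (1996), 177--186.
\bibitem{Kerschl} A.~F.~Kerschl, On simple modules of cyclotomic quiver Hecke algebras of type A, arXiv:1911.05375.
\bibitem{KL} M.~Khovanov and A.~Lauda, A diagrammatic approach to categorification of quantum groups I, \emph{Represent. Theory} 13 (2009), 309--347.
\bibitem{LP} T.~Lam and P.~Pylyavskyy, Total positivity in loop groups I: whirls and curls, \emph{Adv. Math.} 230 (2012), 1222--1271.
\bibitem{LLT} A.~Lascoux, B.~Leclerc and J.-Y.~Thibon, Hecke algebras at roots of unity and crystal bases of quantum affine algebras, \emph{Comm. Math. Phys.} 181 (1996), 205--263.
\bibitem{Rouquier} R.~Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.
\bibitem{Uglov} D.~Uglov, Canonical bases of higher-level $q$-deformed Fock spaces and Kazhdan--Lusztig polynomials, in \emph{Physical Combinatorics}, Progr. Math. 191, Birkh\"auser, 2000, 249--299.
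\bibitem{VK} A.~M.~Vershik and S.~V.~Kerov, Asymptotic theory of characters of the symmetric group, \emph{Funct. Anal. Appl.} 15 (1981), 246--255.
\bibitem{Webster} B.~Webster, Rouquier's conjecture and diagrammatic algebra, \emph{Forum Math. Sigma} 5 (2017), e27.
\bibitem{Whitney} A.~M.~Whitney, A reduction theorem for totally positive matrices, \emph{J. Analyse Math.} 2 (1952), 88--92.
\end{thebibliography}

\end{document}
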